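\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tg}{\widetilde g}
\newcommand{\tM}{\widetilde M}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\Ob}{\mathcal O}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spin}{\mathfrak{spin}(4,3)}
\newcommand{\Spin}{\mathbf{Spin}(4,3)}
\newcommand{\p}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Ambient metrics with holonomy $\Spin$]{Ambient metrics with holonomy $\Spin$ for all generic $3$-distributions}
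\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the conformal structure of every real-analytic oriented generic rank $3$ distribution on a connected $6$-manifold has a globally defined Ricci-flat ambient metric with holonomy equal to $\Spin$. The obstruction tensor need not vanish; if it does not, the metric contains logarithmic terms. The metric can be chosen straight whenever any straight Ricci-flat ambient metric exists, in particular on every non-compact manifold. For a class of distributions depending on a function of five variables we reduce the construction to one scalar equation, which extends Pleba\'nski's second heavenly equation. On a large subclass it is linear and yields $\Spin$-metrics in closed form. We also remove the hypothesis of vanishing obstruction from the local realisation of analytic conformal holonomy as ambient holonomy in all even dimensions.
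\end{abstract}
\maketitle

\section{Introduction}

Let $g$ be a real-analytic semi-Riemannian metric on a connected manifold $M$ of dimension $n$. Following Fefferman and Graham \cite{FG}, by an \emph{ambient metric} for $[g]$ we mean a Ricci-flat metric
\begin{equation}\label{amb}
\tg=2t\,dt\,d\varrho+a\,dt^2+2t\,b_i\,dx^i dt+t^2g_\varrho
\end{equation}
on a neighbourhood $\tM$ of $\{\varrho=0\}$ in $\R_+\times M\times\R$. Here the function $a$, the $1$-form $b$ and the metric $g_\varrho$ on $M$ depend on $\varrho$ but not on $t$, and reduce to $0$, $0$ and $g$ at $\varrho=0$. The metric is \emph{straight} if $a=2\varrho$ and $b=0$, that is, if
\begin{equation}\label{straight}
\tg=2\,dt\,d(\varrho t)+t^2g_\varrho .
\end{equation}
For odd $n$ there is a unique analytic ambient metric. For $n=2m\ge4$ the trace-free part $\kappa$ of the $\varrho^m$-coefficient of $g_\varrho$ is free, and straightness is a condition on $\dv\kappa$. Moreover, logarithmic terms appear unless the \emph{obstruction tensor} $\Ob$ of $[g]$ vanishes. In dimension $6$ the metric is then only $C^2$ across $\varrho=0$. Throughout, holonomy means restricted holonomy, which we identify with its Lie algebra.

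For odd $n$ the ambient holonomy equals the conformal holonomy \cite{GW,CGGH}. This explains why generic rank $2$ distributions in dimension $5$ produce metrics with holonomy in the split group $\mathbf G_2$. Anderson, Leistner and Nurowski \cite{ALN} found a large class of these for which the Fefferman--Graham equations are linear and the holonomy is all of $\mathbf G_2$.

The analogue in dimension $6$ is a distribution $\D$ of rank $3$ that is \emph{generic}, i.e., $[\D,\D]+\D=TM$. Bryant \cite{Br06} attached to it a conformal structure of signature $(3,3)$ with conformal holonomy in $\Spin$, and Graham and Willse \cite{GW} raised the question whether this leads to ambient metrics with holonomy $\Spin$. In \cite{ALN} explicit ambient metrics were obtained for a family with $\Ob=0$. Some of them have holonomy contained in $\Spin$, but none has holonomy equal to it, and it was asked how many ambient metrics have holonomy in $\Spin$. The same paper gives a distribution with $\Ob\neq0$, so the vanishing of $\Ob$ is a non-generic condition.

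The strongest results so far are due to Hammerl \cite{H1}. \emph{Assuming $\Ob=0$}, he shows in every even dimension that, \emph{locally} on a dense open set, the conformal holonomy is the holonomy of an ambient metric. He also determines which larger algebras occur. In particular he obtains, and parametrises, local $\Spin$-metrics for Bryant's structures with $\Ob=0$.

In this paper we drop the assumption on $\Ob$ and, for Bryant's structures, the restriction to small open sets. We prove the following.
\begin{enumerate}
\item Every analytic oriented generic rank $3$ distribution on a connected $6$-manifold has an ambient metric, defined over all of $M$, with holonomy \emph{equal} to $\Spin$. The ambient metrics compatible with $\D$ form an affine space over the analytic sections of $S^2\D$ (Theorem~\ref{main}).
\item A straight ambient metric with holonomy $\Spin$ exists if and only if any straight ambient metric exists. This is always so if $M$ is non-compact (Theorem~\ref{mainstraight}).
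\item For distributions given by an arbitrary function of five variables, $\Spin$-ambient metrics arise from one scalar PDE, from which $\Ob$ can be read off (Theorems~\ref{heaven} and~\ref{series}). On a subclass given by two functions of four variables the PDE reduces to linear equations. We obtain closed-form metrics with holonomy $\Spin$, a polynomial one and one with $\Ob\ne0$.
\item In every even dimension, locally on a dense open set, an analytic conformal structure has a straight ambient metric whose holonomy equals the conformal holonomy (Theorem~\ref{general}).
\end{enumerate}
For compact $M$, the existence of a straight ambient metric amounts to finitely many integral conditions. We do not know whether they can fail; see Remark~\ref{compact}.

Section~\ref{sec2} extends to logarithmic and non-straight metrics the method of \cite{H1}, in which the Yang--Mills equation reduces the holonomy problem to a single curvature coefficient. The global results rest on a differential operator obtained by linearising Bryant's construction. Only (4) uses the algebraic completion theorem of \cite{H2}.

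\section{Ambient metrics with logarithmic terms and their holonomy}\label{sec2}

\subsection{The Fefferman--Graham series}
Let $n=2m\geq 4$. Tensors are analytic unless stated otherwise, and we use $g$ to identify $TM$ with $T^*M$. Put $\ell=\log|\varrho|$ and $\vartheta=\varrho\,\partial_\varrho$, and write a prime for $\partial_\varrho$. We use series $\sum_{j\ge 0}\varrho^jc_j(x,\ell)$ in which each $c_j$ is a polynomial in $\ell$. The symbol $O(\varrho^j)$ denotes such a series starting at $\varrho^j$, \emph{with logarithms allowed}. A series is \emph{convergent} if, locally in $M$, there are $N$ and $C$ such that $\deg c_j\le Nj$ and the coefficients of $c_j$ are holomorphic and bounded by $C^{j+1}$ on a fixed complex neighbourhood.

We use the following result of \cite[Theorem 3.10 and its proof]{FG}. The convergence is due to Kichenassamy \cite{K}; see the end of \cite[Chapter 3]{FG}. For every trace-free symmetric tensor $\kappa$ there is a unique formal ambient metric $\tg_\kappa$ of the form \eqref{amb} that is a power series in $\varrho$ and $\varrho^m\ell$, and in which the $\varrho^m$-coefficient of $g_\varrho$ has trace-free part $\kappa$. It has these properties.
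\begin{itemize}
\item[(F1)] $a=2\varrho+O(\varrho^{m+1})$, $b=O(\varrho^{m+1})$ and $g_\varrho=g+2\varrho P+O(\varrho^2)$, where $P$ is the Schouten tensor. Also $\tg_{\kappa+S}-\tg_\kappa=t^2\varrho^mS+O(\varrho^{m+1})$.
\item[(F2)] The $\varrho^m\ell$-coefficient of $g_\varrho$ is a non-zero constant multiple of $\Ob$. If $\Ob=0$ there are no logarithms.
\item[(F3)] There is a natural $1$-form $\zeta$ of $g$ such that $\tg_\kappa$ is straight if and only if $\dv\kappa=\zeta$.
\item[(F4)] The series is convergent.
\end{itemize}
We take $\tM=\{|\varrho|<\epsilon(x)\}$ for a small positive function $\epsilon$. The holonomy of $\tg_\kappa$ is that of either of the sets $\tM_\pm=\{\pm\varrho>0\}$, on which the metric is analytic. We will see that the two agree.

The restriction of $T\tM$ to $\{t=1,\varrho=0\}$ is the standard tractor bundle $\T=\R X\oplus TM\oplus\R Y$, where $X=\partial_t$ and $Y=\partial_\varrho$. The Levi-Civita connection induces the tractor connection \cite{GW}, for which
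\begin{equation}\label{trac}
\nabla_vX=v,\qquad \nabla_vw=\nabla^g_vw-P(v,w)X-g(v,w)Y\qquad(v,w\in\Gamma(TM)).
\end{equation}
We identify $\Lambda^2\T$ with $\so(\T)$ by $(u\wedge v)w=\langle v,w\rangle u-\langle u,w\rangle v$. The stabiliser of the line $\R X$ is $\p=\Lambda^2X^\perp+\R\,X\wedge Y$, and $\p_+=\p^\perp=X\wedge TM$.

Let $\W\subset S^2\so(\T)$ be the bundle of Ricci-flat algebraic curvature tensors, regarded as symmetric endomorphisms of $\so(\T)$. For a symmetric tensor $S$ put
\[\widehat S=S^{ij}(X\wedge\partial_i)\otimes(X\wedge\partial_j).\]
This tensor satisfies the Bianchi identity, and its Ricci contraction is $\pm(\operatorname{tr}S)X\otimes X$. So $\W\cap S^2\p_+$ consists of the $\widehat S$ with $S$ trace-free. For such $S$, \eqref{trac} gives
\begin{equation}\label{divid}
\nabla^i\big(S_i{}^j\,X\wedge\partial_j\big)=X\wedge\dv S .
\end{equation}

We call $\K\subset\so(\T)$ \emph{admissible} if it is a parallel bundle of Lie subalgebras containing the conformal holonomy algebra. We then put
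\[E_\K=\{\xi\in TM\mid X\wedge\xi\in\K\}.\]
By \eqref{divid}, if a trace-free $Q$ takes values in $S^2E_\K$, then $\dv Q$ takes values in $E_\K$.

\subsection{On the holonomy of the ambient metrics}
We extend tractors to $\tM$ by parallel transport along the $\varrho$-lines and by homogeneity of degree $-1$ in $t$. This identifies $T_{(t,x,\varrho)}\tM$ with $\T_x$. The extension solves $\vartheta e=\Gamma e$, where $\Gamma=O(\varrho)$ is a convergent series, and it is itself convergent. Indeed, its coefficients satisfy $(j+\partial_\ell)e_j=\sum_{i\ge1}\Gamma_ie_{j-i}$. On polynomials of degree at most $Nj$, with the submultiplicative norm $\sum_k|c_k|(2N)^k$, the inverse of $j+\partial_\ell$ has norm at most $2/j$. So the $e_j$ grow at most geometrically.

The curvature of $\tg_\kappa$ at $t=1$ is now a series with coefficients in $\W$. Let $\Omega_\kappa\in\Gamma(\W)$ be its coefficient of $\varrho^{m-2}\ell^0$. For straight metrics without logarithms, the next result is essentially contained in \cite[Sections 2 and 3]{H1}.

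\begin{proposition}\label{crit}
Let $\K$ be admissible.
\begin{enumerate}
\item $\Omega_\kappa(\p)\subset\K$.
\item The holonomy algebras of $\tg_\kappa$ on $\tM_+$, and likewise on $\tM_-$, form the smallest admissible bundle containing the values of $\Omega_\kappa$. In particular they lie in $\K$ if and only if $\Omega_\kappa\in S^2\K$.
\item $\Omega_{\kappa+S}=\Omega_\kappa+c\,\widehat S$ for a constant $c\ne0$.
\item If $\tg_\kappa$ is straight and $\Omega_{\kappa-S}\in S^2\K$, then $\dv S\in E_\K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Over a coordinate ball choose an orthonormal frame of $\T$ that is parallel along the rays from the centre. In this frame $\K$ is a constant algebra $\fk$, and the tractor connection form is $\fk$-valued. Extend the frame to $\tM$ and put $s=\log t$. The Levi-Civita connection form is $A=A_s\,ds+A_i\,dx^i$, and it is independent of $s$. At $\varrho=0$ the $A_i$ give the tractor connection. The component $A_s=\widetilde\nabla(t\partial_t)-\mathrm{Id}$ is $O(\varrho)$ by (F1), and it vanishes if $\tg_\kappa$ is straight.

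Since $\tg_\kappa$ is Ricci-flat, the curvature $F$ of $A$ satisfies the Yang--Mills equation
\begin{equation}\label{YM}
\sum_I(\partial_I+\operatorname{ad}A_I)\big(t^{n-2}\,|\det g_\varrho|^{1/2}F^{IJ}\big)=0 .
\end{equation}
Here we use the coordinates $(s,x^i,\varrho)$ and raise indices with the inverse $\gamma$ of $t^{-2}\tg_\kappa$:
\[\gamma^{ss}=\gamma^{si}=0,\quad\gamma^{s\varrho}=1,\quad\gamma^{ij}=g_\varrho^{ij},\quad\gamma^{i\varrho}=O(\varrho^2),\quad\gamma^{\varrho\varrho}=-2\varrho+O(\varrho^2).\]

Let $C$ be the component of $A$ in a fixed complement of $\fk$, and write $\equiv$ for equality modulo $\fk$. We have $C=O(\varrho)$. Suppose that $C=O(\varrho^j)$ with $j\geq 1$. Then $F_{\varrho s}\equiv C_s'$ and $F_{\varrho i}\equiv C_i'$, while $F_{si}$ and $F_{ik}$ are $\equiv O(\varrho^j)$. Hence
\[F^{s\varrho}\equiv C_s'+O(\varrho^{j+1}),\qquad F^{i\varrho}\equiv O(\varrho^j).\]
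As $A_s=O(\varrho)$, equation \eqref{YM} for $J=\varrho$ gives $(n-2)C_s'=O(\varrho^j)$. So $C_s=O(\varrho^{j+1})$, and therefore $F_{si}=-\partial_iA_s+[A_s,A_i]\equiv O(\varrho^{j+1})$. It follows that
\[F^{si}\equiv g_\varrho^{ik}C_k',\qquad F^{\varrho i}\equiv-2\varrho\, g_\varrho^{ik}C_k'+O(\varrho^{j+1}),\qquad F^{ki}\equiv O(\varrho^j).\]
Now \eqref{YM} for $J=i$ gives $(n-2)C_i'-2(\varrho C_i')'=O(\varrho^j)$. For the coefficient $c_i(x,\ell)$ of $\varrho^j$ in $C_i$ this reads
\[(j+\partial_\ell)(m-1-j-\partial_\ell)\,c_i=0 .\]
As $c_i$ is a polynomial in $\ell$, it vanishes if $j\neq m-1$ and is independent of $\ell$ if $j=m-1$. By induction,
\begin{equation}\label{lead}
C=\varrho^{m-1}J_i(x)\,dx^i+O(\varrho^m),\qquad\text{and $C=0$ if all $J_i$ vanish.}
\end{equation}
Thus $F\equiv(m-1)\varrho^{m-2}d\varrho\wedge J_i\,dx^i+O(\varrho^{m-1})$. This proves (1) and shows that
\begin{equation}\label{OmJ}
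\Omega_\kappa(Y\wedge\partial_i)\equiv(m-1)J_i .
\end{equation}

For (2), suppose first that $\Omega_\kappa\in S^2\K$. By \eqref{lead}, \eqref{OmJ} and convergence, $A$ is $\fk$-valued. So the extension of $\K$ to $\tM$ is parallel and contains the curvature, and by the Ambrose--Singer theorem it contains the holonomy algebra.

Conversely, the holonomy algebras of $\tM_\pm$ are invariant under parallel transport and under dilations. So they are the extension of a subbundle $\K_\pm\subset\so(\T)$. This subbundle is parallel for $d+A_i\,dx^i$ for all small $\pm\varrho>0$, and hence for $\varrho=0$. It contains the values of the curvature, hence all their coefficients, among them the tractor curvature and the values of $\Omega_\kappa$. So it is admissible, and (2) follows.

For (3), by (F1) the Christoffel symbols of $\tg_{\kappa+S}$ and $\tg_\kappa$ differ by $O(\varrho^{m-1})$, and the extended frames differ by $O(\varrho^m)$. So at order $\varrho^{m-2}$ the curvatures differ only through the term $\pm\frac12(g_\varrho'')_{ij}$ in the components $R_{\varrho i\varrho j}$. Since $d\varrho$ is dual to $X$, this gives (3) with $c=\pm m(m-1)/2$.

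In (4) we have $A_s=0$ and $b=0$. So \eqref{YM} for $J=s$ reads
\[(\partial_i+\operatorname{ad}A_i)\big(|\det g_\varrho|^{1/2}g_\varrho^{ik}A_k'\big)=0 .\]
At order $\varrho^{m-2}$ this gives $\nabla^iJ_i\equiv0$. By (3) and \eqref{OmJ}, $J_i$ is congruent to a non-zero constant multiple of $S_i{}^jX\wedge\partial_j$. Now (4) follows from \eqref{divid}.
\end{proof}

\subsection{The divergence equation and the realisation of conformal holonomy}
The next lemma is standard elliptic theory. We include it because $g$ is indefinite.

\begin{lemma}\label{ell}
On smooth trace-free symmetric tensors, $\dv$ is surjective if $M$ is non-compact. If $M$ is compact, its image is the annihilator of the conformal Killing fields. Analytic elements of the image have analytic preimages, and the analytic elements of $\ker\dv$ are $C^\infty$-dense in $\ker\dv$.
\end{lemma}

\begin{proof}
Let $KV$ be the trace-free part of $\mathcal L_Vg$, so that $\dv=-\frac12K^*$. The symbol of $K$ is injective, because a symmetric product of two covectors has rank at most $2<n$. By \cite{Gr}, $M$ has an analytic Riemannian metric, and analytic sections are dense among smooth ones. So there is an analytic automorphism $\iota$ of $S^2_0T^*M$ such that $g(\iota\,\cdot,\cdot)$ is symmetric and positive definite.

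The operator $\mathcal E=\dv\circ\,\iota\circ K$ is elliptic and formally self-adjoint, with analytic coefficients. If $M$ is compact, its kernel is $\ker K$. If $M$ is non-compact, it is surjective \cite{Ma}. In both cases $\mathcal E$ and $\dv$ have the same image, as stated, and $V$ is analytic whenever $\mathcal EV$ is.

Finally, let $\dv S=0$ and choose analytic $S_j\to S$. By the open mapping theorem there are $V_j\to0$ with $\mathcal EV_j=\dv S_j$. The tensors $S_j-\iota KV_j$ are analytic and divergence-free, and they tend to $S$.
\end{proof}

\begin{theorem}\label{general}
Let $(M,[g])$ be analytic of even dimension $n\ge4$. Every point of a dense open subset of $M$ has a neighbourhood over which there is a straight ambient metric whose holonomy algebra equals the conformal holonomy algebra.
\end{theorem}

\begin{proof}
Let $\K$ be the bundle of conformal holonomy algebras, with fibre $\fk$. By analyticity it does not change on restriction to a ball. Over a ball there is a straight $\tg_{\kappa_1}$, by (F3) and Lemma~\ref{ell}. So we may assume that $\K\ne\so(\T)$.

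By \cite[Theorem A and Lemma 2.2]{H2}, there is a dense open set of null lines $\R X$, invariant under the normaliser of $\fk$, with the following properties. The space $\fk\cap\p_+$ has constant dimension and is totally null, and every $\Omega\in\W$ with $\Omega(\p)\subset\fk$ lies in $S^2\fk+(\W\cap S^2\p_+)$. In a radially parallel frame, $x\mapsto\R X$ is a local diffeomorphism at the centre, by \eqref{trac}. So the points whose line lies in this set form a dense open subset of $M$.

Near such a point, Proposition~\ref{crit}(1) and (3) give an analytic trace-free $S$ with $\Omega_{\kappa_1-S}\in S^2\K$. By part (4), $\dv S\in E_\K$. It suffices to find a section $Q$ of $S^2E_\K$ with $\dv Q=\dv S$. Indeed, $Q$ is then trace-free, $\tg_{\kappa_1-S+Q}$ is straight, and its holonomy is $\K$ by parts (2) and (3).

If $E_\K=0$, take $Q=0$. Otherwise let $e_1,\dots,e_r$ be a frame of $E_\K$ and put $Q=\sum_bq^b(e_1\otimes e_b+e_b\otimes e_1)$. Since $\dv Q\in E_\K$, we get $r$ equations for the $r$ functions $q^b$. At a covector dual to $e_1$ their symbol is the invertible map $q\mapsto\sum_bq^be_b+q^1e_1$. So the Cauchy--Kovalevskaya theorem gives a solution.
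\end{proof}

\section{Generic 3-distributions in dimension 6 and their ambient metrics}

\subsection{Bryant's conformal structures}
Let $\D$ be an analytic oriented generic rank $3$ distribution on a connected $6$-manifold $M$, and let $g$ be an analytic metric in Bryant's conformal class. We use the following facts from \cite{Br06,HS}.
\begin{itemize}
\item[(B1)] $\D$ is totally null, and $\varepsilon(u,v,w)=g([u,v],w)$ defines a nowhere vanishing $3$-form on $\D$.
\item[(B2)] The construction commutes with local diffeomorphisms, and $[g]$ at a point is an analytic function of a finite jet of $\D$.
\item[(B3)] There is an admissible bundle $\cH$ with fibre $\spin$, locally the annihilator of a non-null parallel half-spin tractor. We have $E_\cH=\D$, as both are the kernel of the corresponding twistor spinor. Conversely, if a conformal structure of signature $(3,3)$ has such a bundle $\cH$, then it is Bryant's structure of the generic distribution $E_\cH$.
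\end{itemize}
We call an ambient metric \emph{compatible} with $\D$ if its holonomy lies in $\cH$.

The first lemma is a case of the completion theorem of \cite{H2}. Triality gives a short direct proof.

\begin{lemma}\label{tri}
Let $\fh$ be a fibre of $\cH$. If $\Omega\in\W$ and $\Omega(\p)\subset\fh$, then $\Omega-\widehat S\in S^2\fh$ for some trace-free $S$.
\end{lemma}

\begin{proof}
Let $\mathbb S\simeq\R^{4,4}$ be the half-spin representation containing the non-null spinor $\psi$ annihilated by $\fh$. We have $\so(4,4)\simeq\Lambda^2\mathbb S$. Under this isomorphism $\fh^\perp=\psi\wedge\mathbb S$ and $\p_+=\Lambda^2L$, where $L=L^\perp$ is the kernel of Clifford multiplication by $X$. The module $\W$ is the irreducible submodule of $S^2\so(4,4)$ whose highest weight is twice the highest root. So it is also the space of Ricci-flat curvature tensors on $\mathbb S$, and we regard $\Omega$ as one of these.

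By symmetry, $\Omega(\fh^\perp)\subset\p^\perp=\Lambda^2L$. This means that $\Omega(\psi,u,l,w)=0$ for $u,w\in\mathbb S$ and $l\in L$. By the Bianchi identity also $\Omega(\psi,l,u,w)=0$. Hence $\Omega(\psi,\cdot,\cdot,\cdot)$ depends only on the classes of its arguments modulo $L$.

Since $\psi\notin L$, there is a projection $\pi$ of $\mathbb S$ with kernel $L$ that fixes $\psi$. The curvature tensor $N=\pi^*\Omega$ lies in $S^2\Lambda^2L$, and it is Ricci-flat because $L$ is totally null. So $N\in\W\cap S^2\p_+$, that is, $N=\widehat S$. Finally $(\Omega-N)(\psi,\cdot,\cdot,\cdot)=0$, which says that $\Omega-N\in S^2\fh$.
\end{proof}

\begin{lemma}\label{gen}
Let $\K\subset\cH$ be admissible. If $E_\K$ contains a rank $2$ subbundle of $\D$ over some open set, then $\K=\cH$.
\end{lemma}

\begin{proof}
For a section $\xi$ of $E_\K$ and any vector field $v$, the bundle $\K$ contains
\[\sigma(v,\xi)=\nabla_v(X\wedge\xi)=v\wedge\xi+X\wedge\nabla^g_v\xi-g(v,\xi)X\wedge Y .\]
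Let $\xi_1,\xi_2,\xi_3$ be a frame of $\D$ with $\xi_1,\xi_2\in E_\K$. By (B1) and the Koszul formula, $2g(\nabla^g_uv,w)=\varepsilon(u,v,w)$ for sections of $\D$. Hence
\[[\sigma(\xi_3,\xi_1),\sigma(\xi_3,\xi_2)]=-\varepsilon(\xi_1,\xi_2,\xi_3)\,X\wedge\xi_3 .\]
So $\K\cap\p_+=X\wedge\D$, which has dimension $3$.

The elements $\sigma(v,\xi)$ with $\xi\in\D$ lie in $\p$. Their $\so(TM)$-components span $TM\wedge\D$, which has dimension $12$. Finally, \eqref{trac} gives
\[(\nabla_w\sigma(v,\xi))X=-g(v,\xi)w-g(\xi,w)v+g(v,w)\xi\mod X .\]
For $w=v$ these vectors already span $TM$. So $\K/(\K\cap\p)$ has dimension $6$, and $\K$ has rank at least $3+12+6=21$.
\end{proof}

\subsection{Ambient metrics with holonomy equal to $\Spin$}

\begin{theorem}\label{main}
Let $\D$ be an analytic oriented generic rank $3$ distribution on a connected $6$-manifold $M$.
\begin{enumerate}
\item There is a trace-free symmetric tensor $\kappa_0$ on $M$ such that $\tg_\kappa$ is compatible with $\D$ if and only if $\kappa-\kappa_0$ is a section of $S^2\D$.
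\item Let $\tg_\kappa$ be compatible, and let $Q\in\Gamma(S^2\D)$ have rank at least $2$ at some point. Then $\tg_{\kappa+\lambda Q}$ has holonomy equal to $\Spin$ for all but finitely many $\lambda\in\R$.
\end{enumerate}
In particular, Bryant's conformal structure has an ambient metric over all of $M$ with holonomy equal to $\Spin$. This metric is $C^2$, it is analytic for $\varrho\neq0$, and it is analytic everywhere if and only if $\Ob=0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{crit}, compatibility is the pointwise condition $\Omega_0+c\,\widehat\kappa\in S^2\cH$, and $\Omega_0(\p)\subset\cH$. By Lemma~\ref{tri} the condition can be met at every point. Since $E_\cH=\D$, we have $\widehat S\in S^2\cH$ if and only if $S\in S^2\D$. So the solutions form an analytic affine bundle over $M$, modelled on $S^2\D$. Taking in each fibre the element of least norm, for an analytic Riemannian metric, gives an analytic section $\kappa_0$. This proves (1).

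For (2), use a radially parallel frame over a ball $U$ on which $Q$ has constant rank at least $2$. Consider the Lie algebra generated by the conformal holonomy algebra and the elements $c\,\widehat Q_x(\eta)$, for $x\in U$ and $\eta\in\so(4,4)$. It defines an admissible bundle containing $X\wedge\operatorname{im}Q$. By Lemma~\ref{gen} it is $\spin$. So there is a basis of $\spin$ consisting of iterated brackets of these generators.

In these brackets, replace each $c\,\widehat Q_x(\eta)$ by
\[\lambda^{-1}\Omega_{\kappa+\lambda Q,x}(\eta)=c\,\widehat Q_x(\eta)+\lambda^{-1}\Omega_{\kappa,x}(\eta).\]
By Proposition~\ref{crit}(2) we obtain $21$ elements of the holonomy algebra of $\tg_{\kappa+\lambda Q}$. Their determinant with respect to the basis is a polynomial in $\lambda^{-1}$ with constant term $1$. This proves (2).

Analytic sections $Q$ as in (2) exist by \cite{Gr}. The regularity follows from (F2) and (F4).
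\end{proof}

\subsection{Straight ambient metrics}
To obtain straight metrics we have to solve a divergence equation inside $S^2\D$, globally. The naturality of Bryant's construction does this for us.

\begin{proposition}\label{proj}
There is a linear differential operator $\Pi\colon\Gamma(S^2_0T^*M)\to\Gamma(S^2\D)$ with analytic coefficients which is the identity on $\Gamma(S^2\D)$ and satisfies
\[\dv\Pi S=\dv S\qquad\text{whenever }\dv S\in\Gamma(\D).\]
\end{proposition}

\begin{proof}
In this proof sections are smooth. An infinitesimal deformation of $\D$ is a section $\delta$ of $\operatorname{Hom}(\D,TM/\D)$, which $g$ identifies with $\D^*\otimes\D^*$. Let $\Xi\delta$ be the resulting variation of Bryant's metric, normalised to keep the volume density fixed. By (B2), $\Xi$ is a linear differential operator with analytic coefficients and trace-free values. Since the deformed distribution stays null,
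\begin{equation}\label{Xi}
(\Xi\delta)(\xi,\eta)=-\delta(\xi,\eta)-\delta(\eta,\xi)\qquad(\xi,\eta\in\D).
\end{equation}
Pulling $\D$ back by the flow of a vector field $V$ gives the deformation $\delta_V(\xi,\eta)=g([V,\xi],\eta)$. By naturality, $\Xi\delta_V=KV$, the trace-free part of $\mathcal L_Vg$.

Define $\Pi$ as a formal adjoint by
\[\int\langle\Pi S,\delta\rangle=-\tfrac12\int\langle S,\Xi\delta\rangle\qquad\text{for all compactly supported symmetric }\delta .\]
By \eqref{Xi}, $\Pi$ is the identity on $\Gamma(S^2\D)$.

Now let $\dv S\in\Gamma(\D)$ and let $V$ have compact support. If $\delta_V$ is symmetric, then by \eqref{Xi}
\[\int\langle\Pi S,KV\rangle=-2\int\langle\Pi S,\delta_V\rangle=\int\langle S,KV\rangle ,\]
so that $\int g(\dv\Pi S-\dv S,V)=0$. The last equation also holds for $V\in\Gamma(\D)$, because both divergences lie in the totally null distribution $\D$. For $V\in\Gamma(\D)$ we have $\delta_V=\varepsilon(V,\cdot,\cdot)$, and by (B1) every skew form on $\D$ arises in this way. So every $V$ is a sum of fields of the two kinds, and $\dv\Pi S=\dv S$.
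\end{proof}

\begin{lemma}\label{values}
For each $x\in M$, every element of $S^2\D_x$ is the value of an analytic divergence-free section of $S^2\D$ over $M$.
\end{lemma}

\begin{proof}
By Proposition~\ref{proj} and the density statement in Lemma~\ref{ell}, it suffices to show that $S\mapsto(\Pi S)(x)$ maps the smooth elements of $\ker\dv$ onto $S^2\D_x$. Suppose that $\sigma\in S^2\D_x^*$ annihilates the image. As $\dv$ has closed image, there is a distributional vector field $V$ with
\[\sigma((\Pi S)(x))=V(\dv S)\qquad\text{for all smooth trace-free $S$.}\]

Away from $x$ we have $KV=0$, so there $V$ is a smooth conformal Killing field. Such fields correspond to the parallel sections of a smooth connection, and therefore extend across a point. Subtracting the extension from $V$ gives a distribution $V_1$ supported at $x$ such that
\[\sigma(Q(x))=V_1(\dv Q)\qquad\text{for all compactly supported }Q\in\Gamma(S^2\D).\]

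Suppose that $V_1$ does not vanish on $\Gamma(\D)$. Let $r$ be maximal such that $V_1(\xi)\neq0$ for some $\xi\in\Gamma(\D)$ vanishing to order $r$ at $x$. Choose coordinates centred at $x$ and a frame $\xi_a$ of $\D$ with $\xi_a(x)=\partial_a$. Up to higher order, $\xi=\sum_a h^a\xi_a$ with homogeneous polynomials $h^a$ of degree $r$. Choose homogeneous polynomials $H^a$ of degree $r+1$ with $\partial_aH^a=h^a$ for each $a$, and let $Q=\sum_aH^a\xi_a\otimes\xi_a$ near $x$. Then $Q(x)=0$, but $V_1(\dv Q)=V_1(\xi)\ne0$, a contradiction. So $V_1$ vanishes on $\Gamma(\D)$, and $\sigma=0$.
\end{proof}

\begin{theorem}\label{mainstraight}
In the setting of Theorem~\ref{main} the following are equivalent.
\begin{enumerate}
\item There is a straight ambient metric over $M$.
\item There is a straight ambient metric over $M$ with holonomy equal to $\Spin$.
\item $M$ is non-compact, or $\int_M\zeta(V)=0$ for every conformal Killing field $V$.
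\end{enumerate}
If they hold, the straight ambient metrics compatible with $\D$ form an affine space over the analytic divergence-free sections of $S^2\D$.
\end{theorem}

\begin{proof}
By (F3) and Lemma~\ref{ell}, (1) and (3) are equivalent. Clearly (2) implies (1).

Let $\tg_{\kappa_1}$ be straight, and put $S=\kappa_1-\kappa_0$ with $\kappa_0$ as in Theorem~\ref{main}. By Proposition~\ref{crit}(4), $\dv S\in\Gamma(\D)$. Put $\kappa=\kappa_0+\Pi S$. Then $\tg_\kappa$ is compatible with $\D$, and $\dv\kappa=\dv\kappa_1=\zeta$ by Proposition~\ref{proj}. So $\tg_\kappa$ is straight.

By (F3) and Theorem~\ref{main}(1), the straight compatible metrics are exactly the $\tg_{\kappa+Q}$ with $Q\in\Gamma(S^2\D)$ and $\dv Q=0$. By Lemma~\ref{values} some such $Q$ has rank $3$ at a point. Now Theorem~\ref{main}(2) gives (2).
\end{proof}

\begin{remark}\label{compact}
Condition (3) does not involve holonomy, and it is void if there are no conformal Killing fields. We have not been able to decide whether it holds on every compact $M$. If it fails for some $\D$, then the metrics of Theorem~\ref{main} still exist, but no ambient metric of that structure is straight over all of $M$.
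\end{remark}

\section{A class of Monge equations and their explicit ambient metrics}

\subsection{An ansatz for the ambient metric and a first order system}
On $\R^6$, with coordinates $(x,y_1,y_2,p_1,p_2,z)$, let
\[\alpha_1=dy_1-2p_2\,dx,\qquad\alpha_2=dy_2+2p_1\,dx,\qquad\beta=dz-p_1\,dp_2+p_2\,dp_1 .\]
For any function $f=f(x,y_1,y_2,p_1,p_2)$, the distribution
\[\D_f=\ker(\alpha_1,\alpha_2,\beta+f\,dx)\]
is generic. It encodes the Monge equation $\dot z=\frac14(\dot y_1\ddot y_2-\dot y_2\ddot y_1)-f$. It is a counterpart in dimension $6$ of the class $F=q^2+f(x,y,p)$ in \cite{ALN}.

For a function $\Theta(\varrho,x,y_1,y_2,p_1,p_2)$ we write $\Theta_a=\partial\Theta/\partial p_a$, and we put $\Box=\partial_{y_1}\partial_{p_1}+\partial_{y_2}\partial_{p_2}$. With
\[\Sigma=-4(\vartheta-3)\Theta,\qquad C=(\vartheta-3)(\vartheta-4)\Theta,\]
our ansatz is
\begin{equation}\label{ansatz}
\begin{aligned}
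g_\varrho={}&2(\alpha_1\,dp_1+\alpha_2\,dp_2+\beta\,dx)+2(\Theta_{22}\alpha_1^2-2\Theta_{12}\alpha_1\alpha_2+\Theta_{11}\alpha_2^2)\\
&+(\Sigma_2\alpha_1-\Sigma_1\alpha_2)\,dx+2C\,dx^2 .
\end{aligned}
\end{equation}

\begin{theorem}\label{heaven}
If $\Theta$ solves
\begin{equation}\label{PDE}
\varrho\,\Theta''-2\Theta'=\Box\Theta-\Theta_{11}\Theta_{22}+\Theta_{12}^2,
\end{equation}
then the metric \eqref{straight}, with $g_\varrho$ as in \eqref{ansatz}, is Ricci-flat and has holonomy contained in $\Spin$.
\end{theorem}

Solutions that are independent of $\varrho$ satisfy Pleba\'nski's second heavenly equation \cite{Pl}.

\begin{proof}
We have $g_\varrho=2\sum_i\theta^i\varphi_i$ for the co-frame
\[\begin{aligned}
\theta^1&=dp_1+\Theta_{22}\alpha_1-\Theta_{12}\alpha_2+\tfrac12\Sigma_2\,dx,&\qquad\varphi_1&=\alpha_1,\\
\theta^2&=dp_2-\Theta_{12}\alpha_1+\Theta_{11}\alpha_2-\tfrac12\Sigma_1\,dx,&\varphi_2&=\alpha_2,\\
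\theta^3&=dx,&\varphi_3&=\beta+C\,dx .
\end{aligned}\]
Put $u_0=dt$, $u_i=t\varphi_i$, $w^0=d(\varrho t)$ and $w^i=t\theta^i$. Then $\tg=2\sum_A u_Aw^A$, and
\[\Phi=\tfrac12\Big(\sum_Au_A\wedge w^A\Big)^2+2\,u_0\wedge u_1\wedge u_2\wedge u_3+2\,w^0\wedge w^1\wedge w^2\wedge w^3\]
is a Cayley form for $\tg$. This is its usual expression relative to $\mathbf{SL}(4,\R)\subset\Spin$. If $d\Phi=0$, then $\Phi$ is parallel and $\tg$ is Ricci-flat \cite{Br87}. So we have to show that $\Phi$ is closed.

From now on we omit wedge signs. Put
\[\omega=\textstyle\sum_i\theta^i\varphi_i,\qquad\Psi_-=\theta^1\theta^2\theta^3,\qquad\Psi=\varphi_1\varphi_2\varphi_3+\varrho\Psi_- .\]
Then
\[\Phi=2t^3dt\,\Psi+2t^4d\varrho\,\Psi_--t^3dt\,d\varrho\,\omega+\tfrac12t^4\omega^2 .\]
Let $d$ now denote the differential on $\R^6$. The $dt$- and $dt\,d\varrho$-components of the differential of $\Phi$ vanish if and only if
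\begin{equation}\label{first}
d\Psi=\omega^2,\qquad\Psi'=4\Psi_--\tfrac12d\omega .
\end{equation}
This is a form of the evolution equations for nearly half-flat structures; cf.\ \cite{CLSS}. The remaining components vanish if $d(\omega^2)=0$ and $(\omega^2)'=4\,d\Psi_-$, and both of these follow from \eqref{first}.

For $\omega_0=dp_1\alpha_1+dp_2\alpha_2+dx\,\beta$ one finds
\[d(\alpha_1\alpha_2\beta)=\omega_0^2,\qquad d\omega_0=6\,dp_1dp_2\,dx .\]
Put $\Delta=\Theta_{11}\Theta_{22}-\Theta_{12}^2$ and
\[\begin{aligned}
B&=\tfrac12(\Sigma_2\,dy_1-\Sigma_1\,dy_2),\\
\nu&=dp_1(\Theta_{11}dy_2-\Theta_{12}dy_1)+dp_2(\Theta_{12}dy_2-\Theta_{22}dy_1)+\Delta\,dy_1dy_2 .
\end{aligned}\]
Then
\[\omega=\omega_0+dx\,B,\qquad\Psi_-=(dp_1dp_2+\nu)\,dx,\qquad\Psi=\alpha_1\alpha_2\beta+C\,dy_1dy_2\,dx+\varrho\Psi_- .\]
With $N=\Delta-\Box\Theta$ we compute
\[d\Psi_-=\sum_aN_a\,dp_a\,dy_1dy_2\,dx,\qquad\omega^2-\omega_0^2=\sum_a\Sigma_a\,dp_a\,dy_1dy_2\,dx .\]
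So the first equation in \eqref{first} holds if $C+\varrho N=\Sigma$.

The second equation reads
\[C'\,dy_1dy_2+(\vartheta-3)\nu=\tfrac12dB\mod dx .\]
Its $dp_a\,dy_b$-components hold because $(\vartheta-3)\Theta=-\frac14\Sigma$. Its $dy_1dy_2$-component is $C'+(\vartheta-3)\Delta=-\frac14\Box\Sigma$. This is equivalent to $C'+(\vartheta-3)N=0$, that is, to $\vartheta C+(\vartheta-4)(\varrho N)=0$.

Now \eqref{PDE} says that $\varrho N=-\vartheta(\vartheta-3)\Theta$. By the definitions of $\Sigma$ and $C$, this implies both $C+\varrho N=\Sigma$ and $\vartheta C+(\vartheta-4)(\varrho N)=0$.
\end{proof}

\subsection{The obstruction tensor and the linear case}
Write $\{U,V\}=U_{11}V_{22}+U_{22}V_{11}-2U_{12}V_{12}$, and define
\[\begin{aligned}
\Theta^{(0)}&=\tfrac1{12}f,\\
\Theta^{(1)}&=-\tfrac12\big(\Box\Theta^{(0)}-\tfrac12\{\Theta^{(0)},\Theta^{(0)}\}\big),\\
\Theta^{(2)}&=-\tfrac12\big(\Box\Theta^{(1)}-\{\Theta^{(0)},\Theta^{(1)}\}\big),\\
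\Lambda&=\tfrac13\big(\Box\Theta^{(2)}-\{\Theta^{(0)},\Theta^{(2)}\}-\tfrac12\{\Theta^{(1)},\Theta^{(1)}\}\big).
\end{aligned}\]

\begin{theorem}\label{series}
Let $f$ and $h$ be analytic functions of $(x,y_1,y_2,p_1,p_2)$ on a connected open set. Then \eqref{PDE} has a unique formal solution
\[\Theta=\Theta^{(0)}+\varrho\,\Theta^{(1)}+\varrho^2\Theta^{(2)}+\varrho^3(\Lambda\log|\varrho|+h)+O(\varrho^4),\]
and the following hold.
\begin{enumerate}
\item The series \eqref{ansatz} converges. It gives a straight ambient metric for Bryant's conformal structure of $\D_f$, compatible with $\D_f$.
\item $\Ob$ is a non-zero constant multiple of $\Lambda_{22}\alpha_1^2-2\Lambda_{12}\alpha_1\alpha_2+\Lambda_{11}\alpha_2^2$. So it vanishes if and only if $\Lambda$ is affine in $(p_1,p_2)$.
\item If $h$ is replaced by $h+\lambda p_1p_2$, then the holonomy is equal to $\Spin$ for all but finitely many $\lambda$.
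\end{enumerate}
\end{theorem}

\begin{proof}
Equation \eqref{PDE} is $\vartheta(\vartheta-3)\Theta=\varrho\,(\Box\Theta-\frac12\{\Theta,\Theta\})$. The operator $(j+\partial_\ell)(j-3+\partial_\ell)$ is invertible on polynomials in $\ell$ for $j\ne0,3$. This gives the stated coefficients, and determines all higher ones as a power series in $\varrho$ and $\varrho^3\ell$. The proof of Theorem~\ref{heaven} is valid for formal series. So \eqref{ansatz} defines one of the metrics $\tg_\kappa$ for $g=g_\varrho|_{\varrho=0}$, and it converges by (F4).

The stabiliser of $\Phi$ along $\varrho=0$ is an admissible bundle $\cH$ with fibre $\spin$. There $C=f$, so $\D_f=\ker(\varphi_1,\varphi_2,\varphi_3)$. Hence $X\wedge\D_f$ is spanned by the $w^0\wedge u_i$. These lie in $\mathfrak{sl}_4\R\subset\cH$. So $E_\cH=\D_f$, and (1) follows from (B3).

Both $\Sigma$ and $C$ contain the factor $\vartheta-3$. So their $\varrho^3$-coefficients involve neither $\ell$ nor $h$. Hence (2) follows from (F2). Likewise, the change in (3) adds $-4\lambda\,\alpha_1\alpha_2$ to $\kappa$. This is a section of $S^2\D_f$ of rank $2$, and Theorem~\ref{main}(2) applies.
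\end{proof}

Suppose now that $f$ and $h$ are affine in $p_2$. Then $\Theta=U+p_2V$ with $U$ and $V$ independent of $p_2$. With $L=\partial_{y_1}\partial_{p_1}$, equation \eqref{PDE} becomes a \emph{linear} equation for $V$ followed by a \emph{linear} equation for $U$:
\[\varrho V''-2V'-LV=0,\qquad\varrho U''-2U'-LU=\partial_{y_2}V+V_1^2 .\]
The modification in Theorem~\ref{series}(3) stays within this class.

In particular, for any analytic $f=f(x,y_1,y_2,p_1)$ and $h=\lambda p_1p_2$ the solution is
\begin{equation}\label{explicit}
\begin{aligned}
\Theta={}&\lambda\varrho^3p_1p_2+\frac{\lambda^2\varrho^7}{28}+\frac f{12}-\frac{\varrho\,Lf}{24}+\frac{\varrho^2L^2f}{48}\\
&+\sum_{k=0}^\infty\frac{\varrho^{k+3}(\log|\varrho|-q_k)}{24\,k!\,(k+3)!}\,L^{k+3}f,\qquad q_k=\sum_{i=1}^k\Big(\frac1i+\frac1{i+3}\Big),
\end{aligned}
\end{equation}
as one checks by substitution. Here $\Ob=0$ if and only if $\partial_{y_1}^3\partial_{p_1}^5f=0$. If $f$ is polynomial in $y_1$ or in $p_1$, the sum is finite.

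\subsection{Examples}

\begin{example}
Take $f=0$ and $\lambda=1$ in \eqref{explicit}. We obtain the polynomial metric
\[\tg=2\,dt\,d(\varrho t)+t^2\Big(2\alpha_1\,dp_1+2\alpha_2\,dp_2+2\beta\,dx-4\varrho^3\alpha_1\alpha_2+\tfrac67\varrho^7dx^2\Big)\]
on $\R_+\times\R^7$. The metric $g$ is flat, so $\Omega_0=0$ and $\Omega_\kappa=c\,\widehat\kappa$, where $\kappa=-4\alpha_1\alpha_2$ has rank $2$. By Proposition~\ref{crit} and Lemma~\ref{gen}, the holonomy of $\tg$ is equal to $\Spin$.
\end{example}

\begin{example}
For $f=12\,y_1^3p_1^5$, formula \eqref{explicit} gives
\[\Theta=y_1^3p_1^5-\tfrac{15}2\varrho\,y_1^2p_1^4+30\varrho^2y_1p_1^3+30\varrho^3\log|\varrho|\,p_1^2+\lambda\varrho^3p_1p_2+\tfrac1{28}\lambda^2\varrho^7 .\]
The obstruction tensor is a non-zero multiple of $\alpha_2^2$, so this conformal structure has no smooth ambient metric. For $\mu>0$ the map
\[(x,y_1,y_2,p_1,p_2,z)\mapsto(\mu x,\mu y_1,y_2,p_1/\mu,p_2,z/\mu)\]
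pulls back the metric with parameter $\lambda$ to the one with parameter $\mu\lambda$. So by Theorem~\ref{series}(3) the holonomy is equal to $\Spin$ for every $\lambda\ne0$.
\end{example}

\end{document}
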